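# CONSISTENCY OF SPECTRAL CLUSTERING BY POLYNOMIAL APPROXIMATION

Claude

*Autonomous unpublished manuscript*

Von Luxburg, Belkin and Bousquet proved that the eigenvectors of a graph Laplacian built from a random sample converge uniformly to the eigenfunctions of a limit operator. Their proof rests on the perturbation theory of compactly convergent operators. We give a short proof, under the same assumptions, which needs no perturbation theorem. It writes the kernel of a spectral projection as a single inner product and passes to the limit with the Weierstrass approximation theorem. One argument covers both normalized and unnormalized spectral clustering, and it also shows that the projection kernels converge uniformly.

**1. Introduction.** Spectral clustering divides a sample into groups according to the eigenvectors of a graph Laplacian. For the method to be consistent, two questions need a positive answer:

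- Do the eigenvalues used by the algorithm settle down as the sample grows?
- Do the eigenvectors approach fixed functions, simultaneously at all sample points?

Von Luxburg, Belkin and Bousquet [16] answered both for continuous similarity functions on a compact metric space. They extend the Laplace matrices to operators on the space of continuous functions. These operators do not converge in norm, so collective compactness and compact convergence are established instead, in the sense of Anselone [1]. The spectral conclusions are then quoted from the perturbation theory in Chatelin [4], and the rates use a further theorem of Atkinson [2]. The recent extension to discontinuous kernels by Dias [7] takes the same route.

Other approaches change either the hypotheses or the conclusion. Rosasco, Belkin and De Vito [13] gave the best known simplification. They obtain norm convergence in a Sobolev space, but for this they need a Euclidean domain and a smooth similarity function. Koltchinskii and Giné [10] and Koltchinskii [9] treat Hilbert–Schmidt kernels and obtain convergence of eigenvalues and of bilinear forms of spectral projections. Diao, Guillot, Khare and Rajaratnam [6] use graph limits, with convergence in integral norms. These last results do not give uniform convergence of eigenvectors.

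In this paper we prove the theorem of [16] by the method of moments. The only limit theorems used are the law of large numbers and the Weierstrass theorem. The only operator theory consists of textbook facts about one operator at a time. We never prove collective compactness, compare two resolvents or compare the ranks of two nearby projections.

The ingredients have a history. The operators on continuous functions are those of [16], and the extension of eigenvectors to functions is due to Nyström [12]. Moments are a standard way to control eigenvalues of dense graphs (Borgs et al. [3]). Mean-square convergence of continuous functions of graph matrices is studied by Maskey, Levie and Kutyniok [11] and, through polynomial approximation, by Ji, Jian and Tay [8]. Our identity (4) is a variant of Schmidt's expansion of iterated kernels [15]. What we add is the observation that this identity makes the moment method work in the supremum norm, and thereby yields the whole theorem.

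Sections 2–4 contain the definitions and an informal account. The complete proof is in Section 5. Section 6 derives the rate of convergence, and Section 7 treats the unnormalized case. Section 8 explains two provisos which the statement in [16] omits and without which it is false.

**2. Spectral clustering.** Given points $X_1,\dots,X_n$ and a similarity function $k$, let $K_n=(k(X_i,X_j))_{i,j\le n}$, and let $D_n$ be the diagonal matrix of its row sums. The unnormalized and normalized graph Laplacians are

$$L_n=D_n-K_n,\qquad L_n'=I-D_n^{-1/2}K_nD_n^{-1/2}.$$

Clusters are obtained by thresholding eigenvectors that belong to small eigenvalues. The variant $I-D_n^{-1}K_n$ needs no separate treatment, since its eigenvectors are those of $L_n'$ multiplied by $D_n^{-1/2}$.

**3. Informal statement of the results.** Let $\lambda_{n,j}$ be the eigenvalues of $L_n'$ and $f_{n,j}$ the eigenvectors, extended to functions on the data space. Write $\lambda_j$ and $f_j$ for the eigenvalues and eigenfunctions of the limit operator. Everything follows from one statement.

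RESULT 1 (*Convergence of kernels*). If $\varphi$ is continuous and vanishes near $1$, then almost surely

$$\sum_j\varphi(\lambda_{n,j})f_{n,j}(x)f_{n,j}(y)\longrightarrow\sum_j\varphi(\lambda_j)f_j(x)f_j(y)\qquad\text{uniformly in }x,y.$$

The reason is that the left-hand side equals $\langle\psi(L_n')h_n(x,\cdot),h_n(y,\cdot)\rangle$, where $h_n$ is the normalized similarity function and $\psi(t)=\varphi(t)/(1-t)^2$. For a polynomial $\psi$, such an inner product is made of finitely many empirical integrals, so it converges. Since $L_n'$ is symmetric, the error made by replacing $\psi$ with a nearby polynomial is small, uniformly in $n$, $x$ and $y$.

RESULT 2 (*Consistency*). Integrating over $x=y$ gives the convergence of eigenvalues, with multiplicities. Taking $\varphi$ to be a bump around one eigenvalue gives the convergence of spectral projections and eigenvectors. The same holds for $\frac1nL_n$, with the point $1$ replaced by the range of the degree function.

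**4. Prerequisites and notation.** We work in the setting of [16].

GENERAL ASSUMPTIONS. The points $X_1,X_2,\dots$ are i.i.d. with law $P$, whose support is the compact metric space $\mathcal X$. The function $k$ is continuous and symmetric on $\mathcal X\times\mathcal X$, and $k>l$ for a constant $l>0$.

Let $P_n$ be the empirical measure and $P_ng=\int g\,dP_n$. The continuous complex functions with the supremum norm $\|\cdot\|_\infty$ form the space $C(\mathcal X)$. We write $\operatorname{rg}$ for the range of a function and $\sigma$ for the spectrum of an operator.

We allow $n=\infty$, with $P_\infty=P$, and usually drop the index in that case. For finite $n$ let $H_n=\mathbb C^n$, with $\langle v,w\rangle_n=\frac1n\sum_i v_i\bar w_i$ and norm $\|\cdot\|_n$. Let $H_\infty=L_2(P)$. The map $\rho_n:C(\mathcal X)\to H_n$ is evaluation at the sample, or the inclusion if $n=\infty$. We omit $\rho_n$ inside inner products, so that $\langle f,g\rangle_n=P_n(f\bar g)$.

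Besides the strong law and the Weierstrass theorem, we use the following standard facts (see, e.g., Rudin [14]).

- *Fredholm alternative.* The sum of an invertible and a compact operator on a Banach space has a finite-dimensional null space, and it is invertible if it is injective. Integral operators with continuous kernels are compact on $C(\mathcal X)$ and on $L_2(P)$.
- *Spectral theorem.* If $B$ is bounded and self-adjoint and $\psi$ is continuous, then $\|\psi(B)\|\le\sup_{\sigma(B)}|\psi|$. If $\psi$ vanishes on $\sigma(B)$ except at finitely many isolated points $\mu$, then $\psi(B)=\sum_\mu\psi(\mu)E_\mu$, where $E_\mu$ projects orthogonally onto the eigenspace of $\mu$.

The *spectral projection* of an operator $A$ at an isolated point of $\sigma(A)$ is the residue there of $\zeta\mapsto(\zeta-A)^{-1}$. For a finite set of such points it is the sum of the residues.

**5. Convergence of normalized spectral clustering.**

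5.1. *Overview of the method.* Step 1 defines the operators and contains all the probability. Step 2 identifies their eigenfunctions and spectral projections for each fixed $n$. Step 3 is the passage to the limit. We carry along a multiplier $a_n$, which equals $1$ in the normalized case, so that nothing has to be repeated in Section 7.

5.2. *Step 1: The operators.*

PROPOSITION 3 (Law of large numbers). *Almost surely, whenever $G_n\to G$ in $C(\mathcal X\times\mathcal X)$,*

$$\int G_n(x,y)\,dP_n(y)\to\int G(x,y)\,dP(y)\qquad\text{uniformly in }x.$$

PROOF. Almost surely, $(P_n-P)g\to0$ for all $g$ in a countable dense subset of $C(\mathcal X)$. The functionals $P_n-P$ have norm at most $2$, so they tend to $0$ uniformly on each compact subset of $C(\mathcal X)$. The set $\{G(x,\cdot):x\in\mathcal X\}$ is compact, being a continuous image of $\mathcal X$. Replacing $G$ by $G_n$ costs at most $\|G_n-G\|_\infty$. □

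We fix a sample sequence with this property; the rest of the argument is deterministic. For $n\le\infty$ put

$$d_n(x)=\int k(x,y)\,dP_n(y),\qquad h_n(x,y)=\frac{k(x,y)}{\sqrt{d_n(x)d_n(y)}},$$

$$U_n'f(x)=f(x)-\int h_n(x,y)f(y)\,dP_n(y).$$

By Proposition 3, $d_n\to d$ uniformly. As $d_n\ge l$, also $h_n\to h$ uniformly.

More generally, let $a_n$ and $q_n$ be real continuous functions on $\mathcal X$ and $\mathcal X\times\mathcal X$, with $q_n$ symmetric, such that

$$a_n\to a\quad\text{and}\quad q_n\to q\quad\text{uniformly}.\tag{1}$$

Define $A_n$ on $C(\mathcal X)$ by

$$A_nf(x)=a_n(x)f(x)-\langle f,q_n(x,\cdot)\rangle_n.$$

The same formula, evaluated at the sample points if $n$ is finite, defines a self-adjoint operator $B_n$ on $H_n$, and $\rho_nA_n=B_n\rho_n$. The norms of the $B_n$ are bounded, so their spectra lie in one compact interval $J$. The normalized case is

$$a_n=1,\qquad q_n=h_n,\qquad A_n=U_n',\qquad B_n=L_n'\quad(n<\infty).$$

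5.3. *Step 2: The spectra for fixed $n$.*

PROPOSITION 4 (Eigenfunctions and projections). *Let $n\le\infty$. Outside $\operatorname{rg}(a_n)$, the spectra of $A_n$ and $B_n$ coincide and consist of isolated real eigenvalues. For each such eigenvalue $\mu$, the map $\rho_n$ is a bijection between the two eigenspaces, which have finite dimension. The spectral projection of $A_n$ at $\mu$ is*

$$Eg=\sum_i\langle g,e_i\rangle_n\,e_i,$$

*where $(e_i)$ is a real basis of the eigenspace, orthonormal for $\langle\cdot,\cdot\rangle_n$.*

PROOF. Let $\mu\notin\operatorname{rg}(a_n)$. If $B_nv=\mu v$, the continuous function

$$f(x)=\frac{\langle v,q_n(x,\cdot)\rangle_n}{a_n(x)-\mu}\tag{2}$$

satisfies $\rho_nf=v$, and hence $A_nf=\mu f$. Conversely, if $A_nf=\mu f$, then $v=\rho_nf$ satisfies $B_nv=\mu v$ and (2). This gives the bijection. By the Fredholm alternative, both eigenspaces are finite-dimensional, and $\mu$ lies in either spectrum exactly when they are nonzero. In that case $\mu$ is real, because $B_n$ is self-adjoint.

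Self-adjointness also gives $EA_n=A_nE=\mu E$. Thus $A_n-\mu+E$ is the identity on the range of the projection $E$, and equals $A_n-\mu$ on $\ker E$. It is injective, since $\ker E$ contains no eigenfunction for $\mu$, and so it is invertible by the Fredholm alternative. Hence $A_n-\mu$ is invertible on $\ker E$. Near $\mu$, therefore, $(\zeta-A_n)^{-1}$ equals $E/(\zeta-\mu)$ plus a holomorphic function. □

List the eigenvalues outside $\operatorname{rg}(a_n)$, with multiplicity, as $\lambda_{n,j}$. Choose real eigenfunctions $f_{n,j}$, orthonormal for $\langle\cdot,\cdot\rangle_n$. A compact set disjoint from $\operatorname{rg}(a_n)$ contains only finitely many $\lambda_{n,j}$, so all sums below are finite.

5.4. *Step 3: Polynomial approximation.*

PROPOSITION 5 (Convergence of inner products). *If $u_n\to u$ and $w_n\to w$ in $C(\mathcal X)$, and $\psi_n\to\psi$ in $C(J)$, then*

$$\langle\psi_n(B_n)u_n,w_n\rangle_n\to\langle\psi(B)u,w\rangle.$$

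PROOF. By (1) and Proposition 3, $A_nu_n\to Au$ uniformly. Iterating, $p(A_n)u_n\to p(A)u$ uniformly for every polynomial $p$. Proposition 3 then gives

$$\langle p(B_n)u_n,w_n\rangle_n=P_n\big(\bar w_n\,p(A_n)u_n\big)\to P\big(\bar w\,p(A)u\big)=\langle p(B)u,w\rangle.$$

For each $n\le\infty$, replacing $p$ by $\psi_n$ changes the inner product by at most $\sup_J|\psi_n-p|\,\|u_n\|_\infty\|w_n\|_\infty$. The upper limit of the error in the claim is therefore at most $2\sup_J|\psi-p|\,\|u\|_\infty\|w\|_\infty$. By the Weierstrass theorem this can be made arbitrarily small. □

PROPOSITION 6 (Convergence of kernels and traces). *Let $\varphi:\mathbb R\to\mathbb R$ be continuous, with compact support disjoint from $\operatorname{rg}(a)$. For large $n$ and for $n=\infty$, put*

$$\Phi_n(x,y)=\sum_j\varphi(\lambda_{n,j})f_{n,j}(x)f_{n,j}(y).$$

*Then $\Phi_n\to\Phi$ uniformly, and*

$$\sum_j\varphi(\lambda_{n,j})\to\sum_j\varphi(\lambda_j).\tag{3}$$

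PROOF. For large $n$, the support of $\varphi$ keeps a fixed positive distance from $\operatorname{rg}(a_n)$. Put

$$\psi_{n,x,y}(t)=\frac{\varphi(t)}{(a_n(x)-t)(a_n(y)-t)},$$

with value $0$ off that support. The eigenvalue equation reads

$$\langle f_{n,j},q_n(x,\cdot)\rangle_n=(a_n(x)-\lambda_{n,j})f_{n,j}(x).$$

Hence the spectral theorem gives, also for $n=\infty$,

$$\Phi_n(x,y)=\big\langle\psi_{n,x,y}(B_n)\,q_n(x,\cdot),\;q_n(y,\cdot)\big\rangle_n.\tag{4}$$

If $(x_n,y_n)\to(x,y)$, then $\psi_{n,x_n,y_n}$, $q_n(x_n,\cdot)$ and $q_n(y_n,\cdot)$ converge uniformly to $\psi_{\infty,x,y}$, $q(x,\cdot)$ and $q(y,\cdot)$. Proposition 5 yields $\Phi_n(x_n,y_n)\to\Phi(x,y)$. Since $\Phi$ is continuous and $\mathcal X\times\mathcal X$ is compact, this means that $\Phi_n\to\Phi$ uniformly.

The left-hand side of (3) is $\int\Phi_n(x,x)\,dP_n(x)$, so (3) follows from Proposition 3. □

5.5. *The main theorem.* The following is Theorem 15 of [16]. The conditions on $\overline M$ and on $b$ are the two necessary provisos discussed in Section 8.

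THEOREM 7 (Convergence of normalized spectral clustering). *Under the general assumptions, let $\lambda\ne1$ be an eigenvalue of $U'$, of multiplicity $m$. Put $\Sigma=\sigma(U')\cup\{1\}$, and let $M\subset\mathbb C$ be an open neighborhood of $\lambda$ with $\overline M\cap\Sigma=\{\lambda\}$. Then almost surely:*

1. Eigenvalues: *For large $n$, the matrix $L_n'$ has exactly $m$ eigenvalues in $M$, counted with multiplicity. They all tend to $\lambda$.*
2. Spectral projections: *For large $n$, the set $\sigma(U_n')\cap M$ is isolated in $\sigma(U_n')$. Its spectral projection $\mathrm{Pr}_n$ and the spectral projection $\mathrm{Pr}$ of $U'$ at $\lambda$ satisfy $\|\mathrm{Pr}_ng-\mathrm{Pr}\,g\|_\infty\to0$ for all $g\in C(\mathcal X)$.*
3. Eigenvectors: *Let $m=1$. Let $f$ be a real eigenfunction for $\lambda$ with $Pf^2=1$. Let $v_n$ be a real eigenvector of $L_n'$ for its eigenvalue in $M$, with $\|v_n\|_n=1$, and let $f_n$ be its extension (2). There are signs $s_n$ such that*

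$$\max_{i\le n}|s_nv_{n,i}-f(X_i)|\le\|s_nf_n-f\|_\infty\to0.$$

*Moreover, $P(\{s_nf_n>b\}\triangle\{f>b\})\to0$ for every $b$ with $P(f=b)=0$.*

Such neighborhoods $M$ exist for every eigenvalue $\lambda\neq1$, by Proposition 4.

PROOF. We use the notation of Step 1, in which $\Sigma=\sigma(A)\cup\operatorname{rg}(a)$. The set $\Sigma\setminus\{\lambda\}$ is compact and has positive distance from $\overline M$. For large $n$, therefore, $\operatorname{rg}(a_n)$ misses $\overline M$. By Proposition 4, $\sigma(A_n)\cap M=\sigma(B_n)\cap M$ is then a finite set of isolated eigenvalues.

*Part 1.* Choose a continuous $\varphi\ge0$ which equals $1$ on $\overline M\cap J$ and has compact support disjoint from $\Sigma\setminus\{\lambda\}$. Applying (3) to $|t-\lambda|\varphi(t)$ gives

$$\sum_{j:\,\lambda_{n,j}\in M}|\lambda_{n,j}-\lambda|\le\sum_j|\lambda_{n,j}-\lambda|\,\varphi(\lambda_{n,j})\to0.$$

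Next choose a continuous $\chi$ which equals $1$ near $\lambda$ and has compact support in $M\cap\mathbb R$. By the last display, for large $n$ we have $\chi(\lambda_{n,j})=1$ if $\lambda_{n,j}\in M$, and $\chi(\lambda_{n,j})=0$ otherwise. By (3) for $\chi$, the number of eigenvalues in $M$ tends to $m$, so it eventually equals $m$.

*Part 2.* Proposition 6 for $\chi$ says that

$$\Phi_n(x,y)=\sum_{j:\,\lambda_{n,j}\in M}f_{n,j}(x)f_{n,j}(y)\longrightarrow\sum_{j:\,\lambda_j=\lambda}f_j(x)f_j(y)=\Phi(x,y)\tag{5}$$

uniformly. By Proposition 4, $\mathrm{Pr}_ng(x)=\int\Phi_n(x,y)g(y)\,dP_n(y)$, and likewise for $\mathrm{Pr}$. Now apply Proposition 3.

*Part 3.* For $m=1$, (5) reads $f_n(x)f_n(y)\to f(x)f(y)$ uniformly. Fix $y$ with $f(y)\ne0$, and choose $s_n$ with $s_nf_n(y)f(y)\ge0$. Taking $x=y$ shows that $s_nf_n(y)\to f(y)$. Dividing by this factor shows that $s_nf_n\to f$ uniformly. Finally, the symmetric difference is contained in $\{|f-b|\le\|s_nf_n-f\|_\infty\}$, whose measure tends to $P(f=b)$. □

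Since $\|f_n\|_\infty\to\|f\|_\infty$, part 3 also holds if the eigenfunctions are normalized in the supremum norm.

**6. Rates of convergence in the normalized case.** Once Theorem 7 is known, the rate in Theorem 16 of [16] follows from the eigenvalue equation and a residual estimate of Davis–Kahan type [5], which we prove in passing.

THEOREM 8 (Rate of convergence). *In Theorem 7 let $m=1$, and let $u$ and $u_n$ be $f$ and $f_n$ rescaled to supremum norm $1$. Put*

$$\gamma=\operatorname{dist}(\lambda,\Sigma\setminus\{\lambda\}),\qquad\kappa=\|k\|_\infty/l,\qquad\mathcal F=\{k(x,\cdot),\ h(x,\cdot)u(\cdot):x\in\mathcal X\}.$$

*Almost surely, for all large $n$ and suitable signs $s_n$,*

$$\|s_nu_n-u\|_\infty\le\frac4\gamma\Big(1+\frac{4\kappa}\gamma\Big)\Big(1+\frac\kappa l\Big)\sup_{g\in\mathcal F}|P_ng-Pg|.$$

The class $\mathcal F$ is contained in the one used in [16], which also includes the products $h(x,\cdot)h(y,\cdot)$.

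PROOF. Take for $M$ the open disc of radius $\gamma/2$ around $\lambda$, and let $\lambda_n$ be the eigenvalue of $L_n'$ in $M$. Put $\varepsilon=\|(U_n'-\lambda)u\|_\infty$ and $w=u-\mathrm{Pr}_nu$. Expanding $\rho_nu$ in eigenvectors of $L_n'$ gives

$$\|w\|_n\le2\varepsilon/\gamma,\qquad|\lambda_n-\lambda|\,\|u\|_n\le\varepsilon.$$

As $|h|\le\kappa$, the equation for $u$ gives $\gamma\le|1-\lambda|\le\kappa\|u\|_{L_2(P)}\le2\kappa\|u\|_n$ for large $n$. Thus $|\lambda_n-\lambda|\le2\kappa\varepsilon/\gamma$.

The identity $(U_n'-\lambda_n)w=(U_n'-\lambda_n)u$ can be written as

$$(1-\lambda_n)w(x)=(U_n'-\lambda)u(x)+(\lambda-\lambda_n)u(x)+\langle w,h_n(x,\cdot)\rangle_n.$$

Since $|1-\lambda_n|\ge\gamma/2$ and $|h_n|\le\kappa$, we obtain $\|w\|_\infty\le\frac2\gamma(1+\frac{4\kappa}\gamma)\varepsilon$.

To normalize, we argue as in [16]. Write $\mathrm{Pr}_nu=c_nu_n$ and let $s_n$ be the sign of $c_n$. Then $|1-|c_n||\le\|w\|_\infty$, so $\|s_nu_n-u\|_\infty\le2\|w\|_\infty$.

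It remains to bound $\varepsilon=\|(U_n'-U')u\|_\infty$. We have

$$\varepsilon\le\|h_n-h\|_\infty+\sup_x|(P_n-P)(h(x,\cdot)u)|,\qquad\|h_n-h\|_\infty\le\frac\kappa l\|d_n-d\|_\infty.$$

The second inequality holds because both partial derivatives of $(st)^{-1/2}$ are at most $1/(2l^2)$ in absolute value for $s,t\ge l$. As $\|d_n-d\|_\infty=\sup_x|(P_n-P)k(x,\cdot)|$, the claim follows. □

**7. The unnormalized case.** For $n\le\infty$ define

$$U_nf(x)=d_n(x)f(x)-\int k(x,y)f(y)\,dP_n(y).$$

The next statement is Theorem 21 of [16], with the same two provisos. In [16], the set $\operatorname{rg}(d)$ is counted as part of $\sigma(U)$.

THEOREM 9 (Convergence of unnormalized spectral clustering). *Under the general assumptions, let $\lambda\notin\operatorname{rg}(d)$ be an eigenvalue of $U$. Let $M$ be an open neighborhood of $\lambda$ with $\overline M\cap(\sigma(U)\cup\operatorname{rg}(d))=\{\lambda\}$. Then the conclusions of Theorem 7 hold with $\frac1nL_n$, $U_n$ and $U$ in place of $L_n'$, $U_n'$ and $U'$.*

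PROOF. Take $a_n=d_n$ and $q_n=k$. Then (1) holds, $A_n=U_n$, and $B_n=\frac1nL_n$ for finite $n$. The proof of Theorem 7 was written for arbitrary $a_n$ and $q_n$ satisfying (1). □

**8. Boundary cases.** Theorem 15 of [16] asks only that $M\cap\sigma(U')=\{\lambda\}$, and it allows every threshold $b$. Read literally, it fails at the boundary of $M$ and at thresholds of positive mass. We show this to make clear that our provisos are not a cost of the new proof.

EXAMPLE 1. Let $P$ be uniform on $\mathcal X=\{1,2\}$, with $k(1,1)=k(2,2)=2$ and $k(1,2)=1$. Put $p=P_n\{1\}$ and $r=p(1-p)$, so that $d_n=(1+p,\,2-p)$. The operator $I-U_n'$ has the eigenvalue $1$, with eigenfunction $\sqrt{d_n}$, and its determinant is $3r/(2+r)$. Hence

$$\sigma(U_n')=\{0,\ 1-3r/(2+r)\},\qquad\sigma(U')=\{0,\ 2/3\}.$$

Take $\lambda=0$. Almost surely, $0<r<1/4$ for all large odd $n$, and we consider only such $n$.

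*The neighborhood.* The open set $M=\mathbb C\setminus\{2/3,1\}$ meets $\sigma(U')$ only in $0$. Yet it contains the second eigenvalue of $L_n'$, which tends to $2/3$. So the condition has to be placed on $\overline M$.

The point $1$ must be avoided too. If $\mathcal X$ is infinite, it belongs to $\sigma(U')$ anyway, because $I-U'$ is compact. If $\mathcal X$ is finite, repeated sample points make it an eigenvalue of $L_n'$ for all large $n$.

*The threshold.* Here $f=1$, while $f_n$ is a nonconstant positive multiple of $\sqrt{d_n}$ with $P_nf_n^2=1$. Thus $f_n>1$ at exactly one point, and $P(\{f_n>1\}\triangle\{f>1\})=1/2$.

**9. Conclusion.** The consistency theorems of [16] follow from identity (4) and the Weierstrass theorem. The difficulty that the Laplacians act on different spaces disappears, because only the numbers $\langle\psi(B_n)u,w\rangle_n$ are ever compared. Independence of the sample enters only through Proposition 3, so the proof applies to any sequence of points whose empirical measures converge weakly to $P$.
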